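\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rdim}{rdim}

\begin{document}
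\title[Linear actions of nilpotent groups]{Linear actions of nilpotent groups: Birational classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify faithful representations of finite $p$-groups of nilpotency class at most three up to equivariant birationality, in all dimensions, together with the corresponding actions on projective spaces. The bound on the class is sharp.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Fix a finite group $G$ and an algebraically closed field $k$ of characteristic zero.
By the no-name lemma, any two faithful representations of $G$ become equivariantly birational after multiplication by affine spaces.
This paper concerns the unstable question, which goes back to Vinberg \cite{PV}:
\emph{When are two linear actions of $G$, of the same dimension, equivariantly birational?}

For actions on $\bP^n$, one is asking which embeddings of $G$ into $\PGL_{n+1}$ become conjugate in the Cremona group.
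The question motivated the study of equivariant Burnside groups in \cite{KTstruct}, and it is one of the two main problems singled out in \cite[\S 3.2]{KTsurvey}.
The closest earlier results are the following.
\begin{itemize}
\item Katsylo \cite{katsylo} conjectured that the dimension is the only invariant of a faithful representation, and proved this for $\fS_n$ with $n\le 4$.
\item Reichstein and Youssin \cite{RY} solved the problem for \emph{abelian} groups and disproved the conjecture. Their invariant, a determinant of weights, requires an abelian subgroup of rank equal to the dimension.
\item Kresch and Tschinkel found nonbirational linear actions without such a subgroup \cite[Example 5.3]{KTstruct}. Burnside groups have since supplied many more examples in small dimensions \cite{KTrep}, \cite{TYZ}.
\item Cheltsov, Tschinkel, and Zhang \cite{CTZ} classified actions on $\bP^2$, by means of Sarkisov links.
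\end{itemize}

Here we solve the problem in every dimension for $p$-groups of nilpotency class at most three, that is, those satisfying
\[ [G,[G,[G,G]]]=1. \]
These groups cannot be listed. Already in class two, the number of groups of order $p^m$ is $p^{(2/27+o(1))m^3}$, which is also the asymptotic formula for all groups of that order \cite{higman}, \cite{sims}.

Let $G$ be a nontrivial $p$-group, $Z$ its center, and $s$ the rank of $Z$.
We write $\rdim(G)$ for the least dimension of a faithful representation, and call a faithful representation of this dimension \emph{minimal}.
A minimal representation $V$ has exactly $s$ irreducible summands $V_1,\dots,V_s$.
Their central characters $\chi_1,\dots,\chi_s$ determine, up to sign, a generator
\[
\delta(V):=\chi_1\wedge\dots\wedge\chi_s\in \textstyle\bigwedge^s Z^\vee\cong \bZ/e\bZ,
\]
where $e$ is the smallest invariant factor of $Z$.
Equivariant birationality is denoted by $\sim_G$.

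\begin{theo}
\label{thm.main}
Let $G$ be a $p$-group of class at most three, and let $V$ and $W$ be faithful representations of $G$ of dimension $n$.
\begin{itemize}
\item[(i)] If $n>\rdim(G)$, then $V\sim_G W$.
\item[(ii)] If $n=\rdim(G)$, then $V\sim_G W$ if and only if $\delta(V)=\pm\delta(W)$.
\end{itemize}
\end{theo}

The invariance of $\delta$ needs no hypothesis on the class. In fact, for minimal representations the whole problem reduces to the $G$-variety
\[ B(V):=\bP(V_1)\times\dots\times\bP(V_s). \]

\begin{theo}
\label{thm.minimal}
Let $V$ and $W$ be minimal representations of an arbitrary $p$-group $G$. Then $V\sim_G W$ if and only if
\[ \delta(V)=\pm\delta(W)\qquad\text{and}\qquad B(V)\sim_G B(W). \]
\end{theo}

We also obtain:
\begin{itemize}
\item the failure of Katsylo's conjecture for \emph{every} nontrivial $p$-group with $p\ge 5$ (Corollary \ref{cor.count});
\item a projective version of Theorem \ref{thm.main}, which covers all faithful actions on $\bP^n$ of $p$-groups of class at most two (Theorem \ref{thm.projective});
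\item the classification of actions of abelian groups on $\bP^n$ without fixed points, complementing \cite{RY} (Corollary \ref{cor.abelian});
\item for nilpotent $G$ of class at most three, the fact that the field $k(V)^G$ depends only on the dimension of the faithful representation $V$ (Corollary \ref{cor.quotient}).
\end{itemize}
Theorem \ref{thm.main} is false in class four, see Example \ref{exa.sharp}.
Our birational maps are constructed for all nilpotent groups of class at most three, and in that generality one point remains open: when two or more Sylow subgroups are nonabelian, we prove that the condition on determinants is sufficient, but not that it is necessary.

The proof of Theorem \ref{thm.minimal} combines the leading monomial argument of \cite[\S 5]{RY} with the theorem of Karpenko and Merkurjev on essential dimension \cite{KM}.
The main step towards Theorem \ref{thm.main} is the birational classification of products of projectivized representations, Theorem \ref{thm.products}.
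Its ingredients are modeled on constructions for Severi--Brauer varieties due to Amitsur \cite{amitsur}, Roquette \cite{roquette}, Koll\'ar \cite{kollarconics}, \cite{kollarSB}, and Hogadi \cite{hogadi}.
Those results do not imply ours, since birationality of all twisted forms is weaker than equivariant birationality.
In the equivariant setting one has to work over bases on which a subgroup of $G$ acts trivially, and the action of this subgroup in the fibers gives new obstructions.
We show that in class three they can always be absorbed by a character of $G$.

\section{Generalities}
\label{sec.gen}

We use the following conventions.
\begin{itemize}
\item Groups are finite. The center of $G$ is $Z(G)$, and the group of characters $G^\vee:=\Hom(G,k^\times)$ is written additively. The rank $\rk A$ of an abelian group $A$ is its minimal number of generators.
\item A $G$-variety is irreducible, and the action may have a kernel.
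\item $\bP(V)$ is the space of lines in $V$, with tautological bundle $\cO(-1)$.
\item We write $X\succeq Y$ if $X\sim_G Y\times\bA^m$ for some $m\ge 0$, with trivial action on $\bA^m$. This relation is transitive and compatible with products.
\item For a representation with irreducible summands $V_1,\dots,V_r$, we put
\[ B(V_1\oplus\dots\oplus V_r):=\bP(V_1)\times\dots\times\bP(V_r). \]
\end{itemize}

We need the no-name lemma in the following standard form, which allows a kernel.

\begin{lemm}
\label{lem.noname}
Let $B$ be a $G$-variety, $N$ the kernel of the action, and $E$, $F$ two $G$-linearized vector bundles on $B$. If the fibers of $E$ and $F$ are isomorphic as representations of $N$, then $E$ and $F$ are equivariantly isomorphic over a dense invariant open subset.
\end{lemm}

\begin{proof}
Put $K:=k(B)$. The group $G/N$ acts faithfully on $K$ and semilinearly on the $K$-vector space $\Hom_N(E_K,F_K)$.
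By Galois descent, this space has a basis of invariant elements.
The determinant is a nonzero polynomial on it, and $K^G$ is infinite.
So some invariant element is an isomorphism.
\end{proof}

For instance, $\bP(V^{\oplus m})$ is birational to the total space of $(V\otimes\cO(1))^{\oplus(m-1)}$ over $\bP(V)$, and scalars act trivially on this bundle. Hence
\begin{equation}
\label{eqn.multiple}
\bP(V^{\oplus m})\sim_G\bP(V)\times\bA^{(m-1)\dim V}.
\end{equation}

\begin{defi}
Let $A\subseteq Z(G)$. An \emph{$A$-base} is a $G$-variety $B$ such that the kernel of the action is $A$, and every character of $A$ occurs in the fibers of some $G$-linearized line bundle on a dense invariant open subset.
Given a sequence $\chi=(\chi_1,\dots,\chi_r)$ in $A^\vee$, we choose such line bundles $L_1,\dots,L_r$ and let
\[ B[\chi] \]
be the total space of $L_1\oplus\dots\oplus L_r$. We put $\det\chi:=\chi_1\wedge\dots\wedge\chi_r\in\bigwedge^rA^\vee$.
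\end{defi}

The condition on line bundles is Assumption 1 of \cite[\S 2]{KTstruct}, and $B[\chi]$ is the kind of normal bundle recorded by a Burnside symbol.
By Lemma \ref{lem.noname}, the equivariant birational type of $B[\chi]$ depends only on $\chi$ and on that of $B$. In particular,
\begin{equation}
\label{eqn.zeros}
(B\times\bA^m)[\chi]\sim_G B[\chi,0,\dots,0],
\end{equation}
with $m$ zeros.

\begin{lemm}
\label{lem.tuples}
Let $B$ be an $A$-base, and let $\chi$ and $\chi'$ be sequences of length $r$, each generating $A^\vee$. If $r>\rk A$, or if $\det\chi=\pm\det\chi'$, then $B[\chi]\sim_G B[\chi']$.
\end{lemm}

\begin{proof}
When $r>\rk A$ we have $\bigwedge^rA^\vee=0$, so the determinants agree up to sign in both cases.
By \cite[Cor.\ 2.5]{RY}, this is equivalent to the existence of $(m_{ij})\in\GL_r(\bZ)$ with $\chi'_i=\sum_jm_{ij}\chi_j$.
We may take $L'_i=\bigotimes_jL_j^{\otimes m_{ij}}$, and then the monomial map with exponents $m_{ij}$ is equivariant and birational.
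\end{proof}

Let $V=V_1\oplus\dots\oplus V_r$ be a faithful representation, with irreducible summands $V_i$ of central characters $\chi_i$.
An element of $G$ acts by a scalar on every $V_i$ if and only if it is central, and the $\chi_i$ generate $Z(G)^\vee$.
The tautological bundles therefore make $B(V)$ a $Z(G)$-base, and
\begin{equation}
\label{eqn.V}
V\sim_G B(V)[\chi_1,\dots,\chi_r].
\end{equation}

Suppose that $G$ is a $p$-group, and let $C$ be the $p$-torsion subgroup of $Z(G)$.
Every nontrivial normal subgroup meets $C$ nontrivially.
So a representation is faithful if and only if the central characters of its summands span the $\bF_p$-vector space $C^\vee$.
For a minimal representation $W$ they form a basis, and
\begin{equation}
\label{eqn.dimB}
\dim B(W)=\rdim(G)-\rk Z(G).
\end{equation}

\section{Determinants}
\label{sec.det}

In this section, we prove Theorem \ref{thm.minimal}.
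We use the equality of $\rdim(G)$ with the essential dimension of a $p$-group $G$ \cite[Thm.\ 4.1]{KM}. It says that if $V$ is a faithful representation and $V\dashrightarrow Y$ is a dominant equivariant rational map to a variety with faithful $G$-action, then $\dim Y\ge\rdim(G)$.

\begin{lemm}
\label{lem.dominant}
Let $V$ and $W$ be minimal representations of a $p$-group $G$. Then every equivariant rational map $f\colon B(V)\dashrightarrow B(W)$ is dominant.
\end{lemm}

\begin{proof}
Let $W_1,\dots,W_s$ be the irreducible summands of $W$, and pull back $\cO(-1)$ along the composite
\[ V\dashrightarrow B(V)\dashrightarrow B(W)\to\bP(W_i). \]
Since $G$ acts faithfully on $V$, the pullback has a nonzero invariant rational section, by Lemma \ref{lem.noname}.
These sections define an equivariant rational map $F\colon V\dashrightarrow W$ that lifts $f$ and has all of its $s$ components nonzero.
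Thus $Z(G)$ acts faithfully on the closure of the image of $F$, and hence so does $G$.
This closure has dimension at least $\rdim(G)=\dim W$. So $F$ is dominant, and therefore $f$ is.
\end{proof}

\begin{prop}
\label{prop.det}
Let $G$ be any finite group and $A\subseteq Z(G)$ a subgroup of rank $s$.
Let $B$ and $B'$ be projective $A$-bases such that every equivariant rational map $B\dashrightarrow B'$ is dominant.
Let $\chi$ and $\chi'$ be sequences of length $s$, each generating $A^\vee$.
Then $B[\chi]\sim_G B'[\chi']$ if and only if
\[ B\sim_G B'\qquad\text{and}\qquad\det\chi=\pm\det\chi'. \]
\end{prop}

\begin{proof}
The conditions are sufficient by Lemma \ref{lem.tuples}.
For the converse we may assume $s\ge 1$.
Put $K:=k(B)$ and $K':=k(B')$. We are given an equivariant identification
\[ K(x_1,\dots,x_s)=K'(y_1,\dots,y_s), \]
where $x_i$ and $y_i$ are linear coordinates in the fibers of the line bundles.
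They are eigenfunctions for $A$, of weights $\chi_i$ and $\chi'_i$.

Order $\bZ^s$ lexicographically. Let $v$ be the $\bZ^s$-valued valuation that assigns to a nonzero polynomial in $K[x_1,\dots,x_s]$ its least exponent.
Elements of $G$ multiply each $x_i$ by elements of $K^\times$. So $v$ is $G$-invariant, and its residue field is $K$, with the given action.

Since $B'$ is projective, the inclusion of $K'$ extends uniquely to a morphism $\Spec\cO_v\to B'$, where $\cO_v$ is the valuation ring.
By uniqueness, this morphism is equivariant.
Its restriction to the closed point is an equivariant rational map $B\dashrightarrow B'$, which is dominant by hypothesis.
Hence $K'\subset\cO_v$, that is, $v$ is trivial on $K'$.

Write $v(y_i)=(m_{i1},\dots,m_{is})$.
The unit $y_i\prod_jx_j^{-m_{ij}}$ is an eigenfunction for $A$, and $A$ fixes its residue in $K^\times$.
So its weight is zero:
\[ \chi'_i=\sum_jm_{ij}\chi_j. \]
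Choose a prime $\ell$ for which $A^\vee/\ell A^\vee$ has dimension $s$.
Both $\chi$ and $\chi'$ reduce to bases of this space, so $\det(m_{ij})\ne0$.
Consequently, distinct monomials in $y_1,\dots,y_s$ have distinct values, and every nonzero polynomial in $K'[y_1,\dots,y_s]$ has a unique term of least value.
It follows that the value group of $v$ is generated by the $v(y_i)$, and that the residue field is the image of $K'$.
The first statement gives $\det(m_{ij})=\pm1$. The second says that the equivariant embedding $K'\to K$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.minimal}]
Combine \eqref{eqn.V}, Lemma \ref{lem.dominant}, and Proposition \ref{prop.det}, with $A=Z(G)$.
\end{proof}

\section{Galois conjugates}
\label{sec.galois}

Let $G$ be a $p$-group and $a$ an integer prime to $p$.
For a representation $V$, we let $V^{(a)}$ be the Galois conjugate representation, in which the trace of $g$ equals the trace of $g^a$ on $V$.
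This operation preserves kernels, dimensions, and irreducibility. It commutes with induction, and it multiplies central characters by $a$.
In this section, we show that in class three it preserves the birational type of the projectivization.
The shape of the induction is that of \cite{roquette}.

\begin{prop}
\label{prop.galois}
Let $G$ be a $p$-group of class at most three, and $V$ an irreducible representation. Then $\bP(V)\sim_G\bP(V^{(a)})$.
\end{prop}

\begin{proof}
We use induction on $\dim V$, the case of dimension $1$ being trivial.
Passing to a quotient of $G$, we may assume that $V$ is faithful.
Since only the class of $a$ modulo $|G|$ matters, we may also assume that $a=2c+1$, with $c\ge0$.

\medskip
\noindent
\emph{Step 1: A common base.}
We have $V=\Ind_H^GU$, for a normal subgroup $H$ of index $p$ and an irreducible representation $U$ of $H$.
Thus $V=\bigoplus_{\tau\in G/H}\tau U$, and $G$ acts on
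\[ B:=\prod_{\tau\in G/H}\bP(\tau U). \]
An $H$-linearized line bundle $L$ on a $G$-invariant open subset of $B$ has translates $L_\tau$, for $\tau\in G/H$. Their sum $\Ind L:=\bigoplus_\tau L_\tau$ is a $G$-linearized vector bundle.
When $L$ is the pullback of $\cO_{\bP(U)}(-1)$, we have
\[ \bP(V)\sim_G\bP(\Ind L). \]

The same construction applies to $V^{(a)}=\Ind_H^GU^{(a)}$, and gives a variety $B'$ with a line bundle $L'$.
By the induction hypothesis, there is an $H$-equivariant birational map $\bP(U)\dashrightarrow\bP(U^{(a)})$.
The product of its translates is a $G$-equivariant birational map $B\dashrightarrow B'$.
After shrinking $B$, we may therefore regard $L'$ as an $H$-linearized line bundle on $B$, with
\[ \bP(V^{(a)})\sim_G\bP(\Ind L'). \]

Let $R$ be the kernel of the action of $H$ on $B$.
It consists of the elements acting by a scalar on every $\tau U$. So it is normal in $G$ and central in $H$, and $R^\vee$ is a $\bZ[G/H]$-module.
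If $R$ acts on $L$ by the character $\lambda$, then it acts on $L_\tau$ by $\tau\lambda$, and on $L'$ by $a\lambda$.

\medskip
\noindent
\emph{Step 2: A cyclotomic unit.}
Let $\sigma$ be a generator of $G/H$, and put
\[ u:=\sum_{j=-c}^c\sigma^j\in\bZ[G/H],\qquad M:=\bigotimes_{j=-c}^cL_{\sigma^j}. \]
The map
\[ \Ind L\to\Ind M,\qquad(x_\tau)_\tau\mapsto\Bigl(\bigotimes_{j=-c}^cx_{\tau\sigma^j}\Bigr)_\tau, \]
is $G$-equivariant and homogeneous of degree $a$.
It induces a rational map $\bP(\Ind L)\dashrightarrow\bP(\Ind M)$ over $B$.
In each fiber, the complement of the coordinate hyperplanes is a torus whose character lattice is the augmentation ideal $I\subset\bZ[G/H]$, and the map is monomial, given by multiplication by $u$ on $I$.
Now $I$ is a module over
\[ \bZ[G/H]/(1+\sigma+\dots+\sigma^{p-1})\cong\bZ[\zeta_p], \]
and the image $\zeta_p^{-c}(\zeta_p^a-1)/(\zeta_p-1)$ of $u$ in this ring is a unit. Hence
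\[ \bP(\Ind L)\sim_G\bP(\Ind M). \]

\medskip
\noindent
\emph{Step 3: Comparison of $M$ and $L'$.}
The group $R$ acts on $M$ by $u\lambda$. We have
\[ u-a=\sum_{j=1}^c\sigma^{-j}(\sigma^j-1)^2\in I^2. \]
So the value of the character $u\lambda-a\lambda$ at $r\in R\cap[G,G]$ is the value of $\lambda$ at an element of $[G,[G,[G,G]]]=1$.
Thus $u\lambda-a\lambda$ factors through the image of $R$ in $G/[G,G]$, and it extends to a character $\psi$ of $G$.
By Lemma \ref{lem.noname}, applied to $H$, we have $M\cong L'\otimes\psi$ after shrinking $B$.
Then $\Ind M\cong(\Ind L')\otimes\psi$, and $\bP(\Ind M)\cong\bP(\Ind L')$.
\end{proof}

\section{Products}
\label{sec.products}

In this section, we determine the equivariant birational type of $B(V)$, for all faithful representations $V$ of a nilpotent group of class at most three.
We begin with two facts about restrictions to normal subgroups.

\begin{lemm}
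\label{lem.twist}
Let $D$ be a normal subgroup of $N$, with $N/D$ abelian. Let $U$ and $W$ be representations of $N$ with $\Hom_D(W,U)\ne0$.
Then $\Hom_N(W\otimes\eta,U)\ne0$ for some $\eta\in(N/D)^\vee$.
\end{lemm}

\begin{proof}
The abelian group $N/D$ has an eigenvector in $\Hom_D(W,U)$.
\end{proof}

\begin{lemm}
\label{lem.restriction}
Let $G$ be nilpotent of class at most three, with center $Z$, and let $N$ be a normal subgroup.
Let $U$ and $W$ be irreducible representations of $G$, on which $N\cap Z$ acts by the same faithful character $\chi$.
Then $\Hom_N(W\otimes\psi,U)\ne0$ for some $\psi\in G^\vee$.
\end{lemm}

\begin{proof}
Put $D:=N\cap[G,G]$. By the hypothesis on the class, $D$ is abelian and $[G,D]\subseteq D\cap Z$.
So
\[ G\times D\to k^\times,\qquad(g,d)\mapsto\chi(g^{-1}dgd^{-1}), \]
is multiplicative in each variable. Since $\chi$ is faithful, the kernel of this pairing in $D$ is $D\cap Z$.
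Hence the associated homomorphism
\begin{equation}
\label{eqn.onto}
G\to(D/(D\cap Z))^\vee
\end{equation}
is surjective.

Let $\lambda\in D^\vee$ agree with $\chi$ on $D\cap Z$.
Then $g\lambda-\lambda$ is the image of $g$ under \eqref{eqn.onto}. So the characters $\lambda$ with this property form a single $G$-orbit.
The characters of $D$ occurring in $U$ form a nonempty invariant subset of this orbit, and so do those occurring in $W$.
Therefore $\Hom_D(W,U)\ne0$.

The group $N/D$ embeds into $G/[G,G]$. Thus Lemma \ref{lem.twist} applies, and the resulting character of $N/D$ extends to $G$.
\end{proof}

The next statement lets us exchange one factor of a product.

\begin{prop}
\label{prop.exchange}
Let $G$ be a $p$-group of class at most three.
Let $V$ be a representation, possibly zero, and let $U$ and $W$ be irreducible representations such that $V\oplus U$ and $V\oplus W$ are faithful.
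If $\dim U\ge\dim W$, then
\[ B(V)\times\bP(U)\succeq B(V)\times\bP(W). \]
\end{prop}

\begin{proof}
Let $N$ be the kernel of $V$.
Both $U$ and $W$ are faithful on $N$. So $N\cap Z(G)$ is cyclic, and acts on each of them by a faithful character.
By Proposition \ref{prop.galois} we may replace $W$ by $W^{(a)}$, and thereby assume that these two characters coincide.
We may also twist $W$ by a character of $G$, since this does not change $\bP(W)$.
By Lemma \ref{lem.restriction}, we are reduced to the case
\[ \Hom_N(W,U)\ne0. \]

Let $N'\supseteq N$ be the kernel of the action on $B(V)$.
It acts on each irreducible summand of $V$ by a $G$-invariant character, and the common kernel of these characters is $N$.
So $N'/N$ is abelian, and these characters generate $(N'/N)^\vee$.
By Lemma \ref{lem.twist}, we have $\Hom_{N'}(W\otimes\eta,U)\ne0$ for some $\eta\in(N'/N)^\vee$.
The character $\eta$ is $G$-invariant, and $N'$ acts by $\eta$ on a suitable product $L$ of powers of the tautological bundles on $B(V)$.

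By Clifford's theorem, each of $U|_{N'}$ and $W|_{N'}\otimes\eta$ is a multiple of the sum over a $G$-orbit of irreducible representations of $N'$.
The two orbits meet, and hence coincide.
The ratio $m:=\dim U/\dim W$ is a power of $p$ and is at least $1$, so it is an integer. We conclude that
\[ U|_{N'}\cong(W|_{N'}\otimes\eta)^{\oplus m}. \]
By Lemma \ref{lem.noname}, the bundles $U\otimes\cO$ and $W^{\oplus m}\otimes L$ are equivariantly isomorphic over a dense open subset of $B(V)$. Thus
\[ B(V)\times\bP(U)\sim_G B(V)\times\bP(W^{\oplus m}), \]
and it remains to apply \eqref{eqn.multiple}.
\end{proof}

To separate the primes, we use an equivariant version of \cite[Thm.\ 2]{kollarSB}.

\begin{lemm}
\label{lem.coprime}
Let $G=G'\times G''$, with factors of coprime orders, and let $V'$ and $V''$ be irreducible representations of $G'$ and $G''$. Then
\[ \bP(V'\otimes V'')\succeq\bP(V')\times\bP(V''). \]
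\end{lemm}

\begin{proof}
The dimensions of $V'$ and $V''$ divide $|G'|$ and $|G''|$, respectively, and the statement is trivial if one of them is $1$.
So we may assume that $1<d:=\dim V'<\dim V''$.
Let $\Gr$ be the Grassmannian of $d$-dimensional subspaces of $V''$, with tautological bundle $\cS$.
A general tensor is an injective map from the dual of $V'$ to $V''$. Taking its image, we find that $\bP(V'\otimes V'')$ is equivariantly birational to the bundle $\bP(V'\otimes\cS)$ over $\Gr$.

The kernel of the action of $G''$ on $\Gr$, or on $\bP(V'')$, consists of the elements acting on $V''$ by scalars.
Choose $t$ with $td\equiv1$ modulo $|G''|$.
The kernel acts by the same character on $\cS$ and on $L:=(\det\cS)^{\otimes t}$. By Lemma \ref{lem.noname}, we have $\cS\cong L^{\oplus d}$ over a dense open subset.
With \eqref{eqn.multiple}, this gives
\[ \bP(V'\otimes V'')\sim_G\bP(V')\times\Gr\times\bA^{d(d-1)},\qquad\Gr\times\bA^{d-1}\sim_G\bP(\cS). \]
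Finally, the flag variety $\bP(\cS)$ is a Grassmann bundle of $(V''\otimes\cO)/\cO(-1)$ over $\bP(V'')$.
By Lemma \ref{lem.noname}, this vector bundle is generically a sum of copies of $\cO(-1)$. Hence $\bP(\cS)\succeq\bP(V'')$.
\end{proof}

Now let $G=\prod_pG_p$ be nilpotent, with Sylow subgroups $G_p$.
Choose a minimal representation $W_p$ of each $G_p$, and put
\[ B_G:=\prod_pB(W_p). \]
This is a projective $Z(G)$-base. By \eqref{eqn.dimB}, its dimension is
\[ b(G):=\sum_p\bigl(\rdim(G_p)-\rk Z(G_p)\bigr). \]

\begin{theo}
\label{thm.products}
Let $G$ be nilpotent of class at most three. Then $B(V)\succeq B_G$, for every faithful representation $V$ of $G$.
\end{theo}

\begin{proof}
Each irreducible summand of $V$ is a tensor product $V_i=\bigotimes_pV_{i,p}$, and $\bigoplus_iV_{i,p}$ is a faithful representation of $G_p$.
By Lemma \ref{lem.coprime}, we have $B(V)\succeq\prod_pB(\bigoplus_iV_{i,p})$.
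So we may assume that $G$ is a $p$-group.

Let $W=W_1\oplus\dots\oplus W_s$ be the chosen minimal representation, and $C$ the $p$-torsion subgroup of $Z(G)$.
If $V$ stays faithful when a summand is removed, then Proposition \ref{prop.exchange} allows us to exchange this summand for the trivial representation, and so to discard it.
We may therefore assume that $V=V_1\oplus\dots\oplus V_s$, and that the central characters $\chi_i$ of the $V_i$ form a basis of $C^\vee$.
The central characters $\omega_j$ of the $W_j$ form another basis. In $C^\vee$, write
\[ \omega_j=\sum_ia_{ji}\chi_i,\qquad\chi_i=\sum_jb_{ij}\omega_j. \]

Suppose that some $W_j$ does not occur in $V$.
Since $\sum_ia_{ji}b_{ij}=1$, there is an index $i$ with $a_{ji}\ne0$ and $b_{ij}\ne0$.
The second condition shows that $V_i$ does not occur in $W$, and that $W$ stays faithful when $W_j$ is replaced by $V_i$. By minimality, $\dim V_i\ge\dim W_j$.
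The first condition shows that the representation $V'$, obtained from $V$ by replacing $V_i$ by $W_j$, is faithful.
Proposition \ref{prop.exchange} gives $B(V)\succeq B(V')$, and $V'$ has more summands in common with $W$ than $V$ has.
After at most $s$ such steps we arrive at $W$.
\end{proof}

\section{Classification}
\label{sec.classification}

In this section, we treat linear and projectively linear actions simultaneously.

A faithful action of $G$ on $\bP(V)$ determines a class $\alpha\in\rH^2(G,k^\times)$, that of the preimage of $G$ in $\GL(V)$.
The subgroup $\langle\alpha\rangle$ is the \emph{Amitsur group} of the action. It is an equivariant birational invariant \cite[\S 6]{BCDP}.
So we need only compare $\bP(V)$ with actions on $\bP(W)$ whose class is $a\alpha$, where $a$ is prime to the order $m$ of $\alpha$.

By the Kummer sequence, $\alpha$ comes from a central extension
\[ 1\to\mu_m\to\Gamma\to G\to1. \]
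Both $V$ and $W$ are then representations of $\Gamma$, on which $\zeta\in\mu_m$ acts by $\zeta$ and by $\zeta^a$, respectively.
The preimage of $G$ in $\GL(V)$ is $\Gamma\cdot k^\times$, so it is nilpotent of class at most three if and only if $\Gamma$ is.
This holds, for example, if
\begin{itemize}
\item $G$ is nilpotent of class at most three and $\alpha=0$, or
\item $G$ is nilpotent of class at most two and $\alpha$ is arbitrary.
\end{itemize}
If $G$ is a $p$-group, then so is $\Gamma$.

Accordingly, let $\Gamma$ be a nilpotent group of class at most three, $\mu\subseteq Z(\Gamma)$ a cyclic subgroup, and
\[ G:=\Gamma/\mu,\qquad A:=Z(\Gamma)/\mu,\qquad s:=\rk A. \]
We call a representation $V$ of $\Gamma$ \emph{admissible} if $\mu$ acts by scalars, through a faithful character, and $G$ acts faithfully on $\bP(V)$.
Let $V_0,\dots,V_r$ be its irreducible summands, with central characters $\chi_0,\dots,\chi_r$.
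The differences $\chi_i-\chi_0$ generate $A^\vee$. When $r=s$, we put
\[ \delta(\bP(V)):=(\chi_1-\chi_0)\wedge\dots\wedge(\chi_s-\chi_0)\in\textstyle\bigwedge^sA^\vee, \]
with the value $1\in\bZ$ when $s=0$. Up to sign, this does not depend on the numbering.

\begin{theo}
\label{thm.projective}
Let $V$ and $W$ be admissible representations of dimension $n+1$. Then $n\ge b(\Gamma)+s$, and the following hold.
\begin{itemize}
\item[(i)] If $n>b(\Gamma)+s$, then $\bP(V)\sim_G\bP(W)$.
\item[(ii)] If $n=b(\Gamma)+s$, then $V$ and $W$ have $s+1$ irreducible summands, and
\[ \delta(\bP(V))=\pm\delta(\bP(W))\quad\Longrightarrow\quad\bP(V)\sim_G\bP(W). \]
\item[(iii)] If at most one Sylow subgroup of $\Gamma$ is nonabelian, then the implication in \emph{(ii)} is an equivalence.
\end{itemize}
\end{theo}

\begin{proof}
An admissible representation is faithful for $\Gamma$.
The varieties $B(V)$ and $B_\Gamma$ are $Z(\Gamma)$-bases for $\Gamma$, and hence $A$-bases for $G$.
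Let $L_0,\dots,L_r$ be the tautological bundles on $B(V)$.
Then $\bP(V)$ is equivariantly birational to $\bP(L_0\oplus\dots\oplus L_r)$, which contains the total space of $\bigoplus_{i\ge1}L_i\otimes L_0^{-1}$ as an open subset. So
\[ \bP(V)\sim_G B(V)[\chi_1-\chi_0,\dots,\chi_r-\chi_0]. \]
By Theorem \ref{thm.products}, we have $B(V)\sim_G B_\Gamma\times\bA^m$ for some $m\ge 0$. With \eqref{eqn.zeros}, we obtain
\begin{equation}
\label{eqn.normalform}
\bP(V)\sim_G B_\Gamma[\chi_1-\chi_0,\dots,\chi_r-\chi_0,0,\dots,0].
\end{equation}
The sequence on the right generates $A^\vee$ and has length $r+m=n-b(\Gamma)$.
Since $r\ge s$, we get $n\ge b(\Gamma)+s$, with equality only if $r=s$ and $m=0$.
The same applies to $W$, with the same base $B_\Gamma$. Now (i) and (ii) follow from Lemma \ref{lem.tuples}.

In (iii), the abelian Sylow subgroups contribute only points to $B_\Gamma$.
By Lemma \ref{lem.dominant}, every equivariant rational map $B_\Gamma\dashrightarrow B_\Gamma$ is dominant, and Proposition \ref{prop.det} applies.
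\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $\Gamma=G$ and $\mu=1$, so that $b(\Gamma)+s=\rdim(G)$.
Apply Theorem \ref{thm.projective} to $1\oplus V$ and $1\oplus W$, with the trivial summand numbered $0$.
We have $\bP(1\oplus V)\sim_G V$, and $\delta(\bP(1\oplus V))=\pm\delta(V)$ when $V$ is minimal.
\end{proof}

\section{Applications}
\label{sec.appl}

We first count birational types. For abelian groups, the following is contained in \cite[Thm.\ 1.3]{RY}.

\begin{coro}
\label{cor.count}
Let $G$ be a nontrivial $p$-group, $e$ the smallest invariant factor of its center, and $\varphi$ the Euler function.
The minimal representations of $G$ have at least $\lceil\varphi(e)/2\rceil$ equivariant birational types. In particular, Katsylo's conjecture fails for $G$ when $p\ge5$.
If $G$ has class at most three, then the number of types is exactly $\lceil\varphi(e)/2\rceil$, and the conjecture holds for $G$ if and only if $e\le4$.
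\end{coro}

\begin{proof}
If we replace one summand $V_1$ of a minimal representation by $V_1^{(a)}$, then the representation stays minimal and $\delta$ is multiplied by $a$.
So every generator of $\bZ/e\bZ$ is a value of $\delta$. Apply Theorems \ref{thm.minimal} and \ref{thm.main}.
\end{proof}

\begin{exam}
Let $p\ge5$, and let $H$ be the Heisenberg group of order $p^3$.
Its $p-1$ faithful irreducible representations have dimension $p$, and fall into $(p-1)/2$ birational types.
In each dimension greater than $p$ there is just one type of faithful representation.
The abelian subgroups of $H$ have rank at most $2$, so the invariant of \cite{RY} does not apply.
These irreducible representations extend to $H\rtimes\SL_2(\bF_p)$, by the Weil representation. Restricting to $H$, we see that the extensions have at least $(p-1)/2$ birational types as well.
\end{exam}

An action of an abelian group on $\bP^n$ with a fixed point is birational to a representation, and is covered by \cite{RY}. The remaining actions are classified as follows.

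\begin{coro}
\label{cor.abelian}
Two faithful actions of a finite abelian group $G$ on $\bP^n$, without $G$-fixed points, are conjugate in the Cremona group if and only if they have the same Amitsur group.
\end{coro}

\begin{proof}
Suppose that the Amitsur groups agree. As in Section \ref{sec.classification}, the actions come from admissible representations $V$ and $W$ of a group $\Gamma$ of class at most two.
By Theorem \ref{thm.projective}, it is enough to show that $n=b(\Gamma)+s$ forces $s=0$.
In this case $V=V_0\oplus\dots\oplus V_s$ and $\dim B(V)=b(\Gamma)$.
The sum of $V_0$ and all characters of $G$ is a faithful representation of $\Gamma$, so $b(\Gamma)\le\dim\bP(V_0)$, by Theorem \ref{thm.products}.
Hence $\bP(V_i)$ is a point for every $i\ge1$. Since there are no fixed points, $s=0$.
\end{proof}

The determinant disappears upon passage to the quotient.

\begin{coro}
\label{cor.quotient}
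Let $G$ be nilpotent of class at most three, and $V$ a faithful representation of dimension $n$. Then $V/G$ is birational to
\[ B_G/G\times\bA^{n-b(G)}. \]
In particular, the birational type of $V/G$ depends only on $G$ and $n$.
\end{coro}

\begin{proof}
By \eqref{eqn.normalform}, applied to $1\oplus V$, we have $V\sim_G B_G[\chi]$, for a sequence $\chi$ of length $\rho:=n-b(G)$.
The field of $Z(G)$-invariant functions is generated over $k(B_G)$ by $\rho$ monomials in the fiber coordinates, whose exponents form a basis of the kernel of $\chi\colon\bZ^\rho\to Z(G)^\vee$.
Thus
\[ V/Z(G)\sim_G B_G[0,\dots,0]\sim_G B_G\times\bA^\rho, \]
and we take the quotient by $G$.
\end{proof}

Finally, we show that the second condition in Theorem \ref{thm.minimal} cannot be dropped in higher class.

\begin{exam}
\label{exa.sharp}
Let $G$ be the dihedral group of order $32$, which has class four.
For $j=1,3$, let $V_j$ be the $2$-dimensional representation in which a fixed rotation of order $16$ has eigenvalues $\zeta_{16}^{\pm j}$.
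Both are minimal, and their determinants $\delta$ agree, since the center has order $2$.
At its two fixed points on $\bP(V_j)$, the rotation acts with multipliers $\zeta_{16}^{\pm2j}$.
So the curves $\bP(V_1)$ and $\bP(V_3)$ are not equivariantly isomorphic, and $V_1\not\sim_G V_3$ by Theorem \ref{thm.minimal}.

Some bound on the class is also needed for every odd $p$.
Let $G:=\mu_{p^2}\wr C_p$, with its standard representation $V=k^p$, and let $\psi$ be the character given by the product of the nonzero entries of a monomial matrix.
The minimal representations $V$ and $W:=V^{(1+p)}\otimes(-\psi)$ have the same central character.
The diagonal subgroup acts on $\bP(V)$ and $\bP(W)$ through a quotient isomorphic to $(\bZ/p^2\bZ)^{p-1}$.
The determinants of these two abelian actions differ by the factor
\[ (1+p)^{p-1}\equiv1-p\not\equiv\pm1\pmod{p^2}. \]
Hence $\bP(V)\not\sim_G\bP(W)$, and $V\not\sim_G W$ by Theorem \ref{thm.minimal}.
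\end{exam}

\end{document}
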